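# Taylor coefficients, moments, and the hypergeometric kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Borodin and Olshanski that the z-measures on partitions define determinantal point processes with the hypergeometric kernel. We obtain the kernel in its original form, with all four blocks, the diagonal, and the relation $K=L(1+L)^{-1}$.

The operator $L$ is built from a weighted Hilbert matrix, and the Hilbert matrix takes the Taylor coefficients of a function to its moments on $[0,1]$. We observe that the special functions in the kernel occur both as Taylor coefficients and as moments of a Gauss function. This is enough to invert $1+L$. The normalization of the z-measures follows from the same computation.

**Contents**

- §0. Introduction
- §1. The z-measures. Point configurations
- §2. Principal minors and resolvents
- §3. Inversion of $1+L$. The hypergeometric kernel
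- §4. Normalization. The correlation functions
- §5. Appendix: two expansions of a Gauss function
- References

## §0. Introduction

Let $\lambda=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ be a Young diagram written in Frobenius coordinates, and let $|\lambda|$ be its size. The z-measure with parameters $z,z',\xi$ gives $\lambda$ the weight

$$
M(\lambda)=(1-\xi)^t\,\xi^{|\lambda|}\,t^d\prod_{i=1}^d\frac{(1+z)_{p_i}(1+z')_{p_i}(1-z)_{q_i}(1-z')_{q_i}}{(p_i!\,q_i!)^2}\;{\det}^2\!\left[\frac1{p_i+q_j+1}\right],\tag{0.1}
$$

where $t=zz'$ and $(a)_k=a(a+1)\cdots(a+k-1)$. These measures come from harmonic analysis on the infinite symmetric group [KOV].

Under $M$, the points $p_i+\frac12$ and $-q_i-\frac12$ form a random subset of $\mathbb Z'=\mathbb Z+\frac12$. The main theorem of [BO1] says that its correlation functions are the principal minors of a kernel $K$, and expresses $K$ through the Gauss function $F(a,b;c;w)$ at $w=\xi/(\xi-1)$. We give a simpler proof of this theorem.

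The idea is as follows. One has $K=L(1+L)^{-1}$, where $L$ is the Hilbert matrix $[1/(k+l+1)]$ with weights attached. The Hilbert matrix sends the Taylor coefficients of a function $f(s)$ to the moments $\int_0^1s^lf(s)\,ds$. Take

$$
f(s)=F(a,b;1;w(1-s)).\tag{0.2}
$$

Expansion in powers of $s$ shows that the Taylor coefficients of $f$ are Gauss functions times weights of the kind seen in (0.1). Expansion in powers of $1-s$ shows that the moments of $f$ are Gauss functions without weights. So the weighted Hilbert matrix carries Gauss functions to Gauss functions, and the linear systems that determine $K$ are solved at once. The only hypergeometric identities we quote are the formula for the derivative and Euler's transformation.

Several proofs of the theorem are known. The original one checks three operator identities. It relies on two lemmas [BO1, Lemmas 3.4 and 3.5], each proved by matching residues in the parameter $c$, expanding in a power series, and specializing the other parameters to integers. Borodin [B] recast the problem as a discrete Riemann–Hilbert problem, taking the solution for the z-measures from [BO1].

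Okounkov's proofs [O1], [O2] use the infinite wedge space. The first goes through Schur measures, whose kernel can also be found by linear algebra [BR]. On that route one must still reduce a double contour integral to Gauss functions, treat the diagonal separately [BOk, §4], and pass to Frobenius coordinates. The proof in [BO2] is an analytic continuation from Meixner ensembles. The proof in [BOS], presented there as the simplest known, establishes a Giambelli identity for averages of Frobenius–Schur functions, turns it into an identity for averages of characteristic polynomials, and takes residues.

Our proof needs no symmetric functions, Fock space, orthogonal polynomials, contour integrals or residues. It also dispenses with Lemma 3.5 of [BO1], and it does not assume that the weights (0.1) sum to 1.

Its closest predecessors are [BO1] and [B]. The operator $L$ comes from [BO1]. So do the relations (3.5) below, which are Lemma 3.4 of that paper; their link with integrable operators is noted in [BO1, §6]. The commutator argument is that of Its, Izergin, Korepin and Slavnov [IIKS]. Its discrete form and the treatment of the diagonal are due to Deift, see [B, §4]. These general steps take a few lines each, and we prove them all. The difficulty of the theorem lies in (3.5), and our contribution is to reduce (3.5) to Taylor's formula for (0.2). We have not seen this done elsewhere. As in [BO1], the special functions are written down in advance and then shown to work.

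In §1 we fix notation, and §2 contains two general facts about matrices. The kernel is computed in §3 and the correlation functions in §4. The two expansions of (0.2) are carried out in §5, which is independent of §§2–4 apart from notation.

## §1. The z-measures. Point configurations

As in [BO1], we take $0<\xi<1$ and $z,z'\in\mathbb C$ with

$$
(z)_k(z')_k>0,\qquad(-z)_k(-z')_k>0\qquad(k=1,2,\dots).
$$

Then $t=zz'>0$, the sum $z+z'$ is real, and $(1\pm z)_k(1\pm z')_k>0$ for all $k$. Put

$$
w=\frac{\xi}{\xi-1},\qquad \theta=\frac{\sqrt{t\xi}}{1-\xi}.
$$

For $k\in\mathbb Z_+=\{0,1,2,\dots\}$ put

$$
\psi_\pm(k)=\sqrt t\;\xi^{k+1/2}(1-\xi)^{\pm(z+z')}\,\frac{(1\pm z)_k(1\pm z')_k}{k!^2},\qquad h_\pm(k)=\sqrt{\psi_\pm(k)}.\tag{1.1}
$$

The fraction in (1.1) grows at most polynomially in $k$, so $h_\pm$ decay exponentially. Since $|\lambda|=\sum(p_i+q_i+1)$, formula (0.1) reads

$$
M(\lambda)=(1-\xi)^t\prod_{i=1}^d\psi_+(p_i)\psi_-(q_i)\cdot{\det}^2\!\left[\frac1{p_i+q_j+1}\right].\tag{1.2}
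$$

Call a finite subset of $\mathbb Z'$ *balanced* if it has as many positive points as negative ones. The map

$$
\lambda\mapsto X(\lambda)=\{p_i+\tfrac12\}_{i=1}^d\cup\{-q_i-\tfrac12\}_{i=1}^d
$$

is a bijection from Young diagrams to balanced sets. The *correlation functions* are

$$
\rho(X)=\sum_{\lambda:\;X(\lambda)\supseteq X}M(\lambda),\qquad X\subset\mathbb Z'\text{ finite}.
$$

## §2. Principal minors and resolvents

We regard operators in $\ell^2(\mathbb Z')$ as matrices. The symbol ${}^{\mathsf T}$ denotes transposition, and $T_X$ is the submatrix of $T$ with rows and columns in a finite set $X$.

Call $T$ *summable* if $\sum_{x,y}|T(x,y)|<\infty$. This sum bounds the trace norm of $T$. We use three standard properties of Fredholm determinants [S]:

- for summable $T$, one has $\det(1+T)=\sum_X\det T_X$, with absolute convergence;
- the determinant is multiplicative;
- for a family $T$ differentiable in the trace norm, with $1+T$ invertible, the logarithmic derivative of $\det(1+T)$ is $\operatorname{tr}\big((1+T)^{-1}\dot T\big)$.

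In this section $L$ is any summable matrix with $1+L$ invertible, and

$$
R=(1+L)^{-1},\qquad K=LR=1-R.
$$

**Proposition 2.1** (cf. [DVJ], [BO1, §2]). *For every finite set $X$,*

$$
\sum_{Y\supseteq X}\det L_Y=\det(1+L)\,\det K_X .
$$

*Proof.* Let $g$ be a diagonal matrix whose entries $g(x)$ vanish outside $X$. Taking determinants in $1+(1+g)L=(1+gK)(1+L)$ gives

$$
\sum_Y\det L_Y\prod_{y\in Y}(1+g(y))=\det(1+g_XK_X)\,\det(1+L).
$$

Both sides are polynomials in the numbers $g(x)$, $x\in X$. Compare the coefficients of $\prod_{x\in X}g(x)$. ∎

**Proposition 2.2** (cf. [IIKS], [B, Prop. 4.1]). *If the matrix $D(x,y)=(x-y)L(x,y)$ is also summable, then*

$$
(x-y)K(x,y)=(RDR)(x,y).
$$

*Proof.* Conjugation by the unitary matrix $\operatorname{diag}(e^{i\tau x})$ multiplies the $(x,y)$ entry of any operator by $e^{i\tau(x-y)}$. Let $L_\tau$ and $K_\tau$ be the conjugates of $L$ and $K$, so that $K_\tau=1-(1+L_\tau)^{-1}$. By dominated convergence, $L_\tau$ has norm derivative $iD$ at $\tau=0$. Hence $K_\tau$ has derivative $iRDR$ there. ∎

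## §3. Inversion of $1+L$. The hypergeometric kernel

Labelling the point $\pm(k+\frac12)$ by $k$, we write $\ell^2(\mathbb Z')=\ell^2(\mathbb Z_+)\oplus\ell^2(\mathbb Z_+)$, with the positive points first. From now on

$$
L=\begin{bmatrix}0&A\\-A^{\mathsf T}&0\end{bmatrix},\qquad A(k,l)=\frac{h_+(k)h_-(l)}{k+l+1}.\tag{3.1}
$$

This matrix is summable, real and antisymmetric. In particular, $1+L$ is invertible.

**Proposition 3.1.** *We have $M(\lambda)=(1-\xi)^t\det L_{X(\lambda)}$, and $\det L_X=0$ if $X$ is not balanced.*

*Proof.* The matrix $L_X$ has the form $\left[\begin{smallmatrix}0&B\\-B^{\mathsf T}&0\end{smallmatrix}\right]$. It is singular if $B$ is not square. For $X=X(\lambda)$ we have $B=[A(p_i,q_j)]$ and $\det L_X=(\det B)^2$. Now compare with (1.2). ∎

For $u>-1$ define

$$
\alpha_\pm(u)=F(\mp z,\mp z';u+1;w),\qquad \beta_\pm(u)=\theta\,\frac{F(1\mp z,1\mp z';u+2;w)}{u+1},\tag{3.2}
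$$

and on $\mathbb Z_+$ put $P_\pm=h_\pm\alpha_\pm$ and $Q_\pm=h_\pm\beta_\pm$. These are the functions $P_\pm,Q_\pm$ of [BO1, (3.7)].

**Theorem 3.2** ([BO1, Theorem 3.3]). *The blocks of $K=L(1+L)^{-1}$ are*

$$
\begin{aligned}
K_{++}(k,l)&=\frac{P_+(k)Q_+(l)-Q_+(k)P_+(l)}{k-l}, &
K_{+-}(k,l)&=\frac{P_+(k)P_-(l)+Q_+(k)Q_-(l)}{k+l+1},\\[4pt]
K_{-+}(k,l)&=-\frac{P_-(k)P_+(l)+Q_-(k)Q_+(l)}{k+l+1}, &
K_{--}(k,l)&=\frac{P_-(k)Q_-(l)-Q_-(k)P_-(l)}{k-l}.
\end{aligned}\tag{3.3}
$$

*The diagonal entries of $K_{++}$ and $K_{--}$ are given by L'Hospital's rule, that is,*

$$
K_{\pm\pm}(k,k)=\psi_\pm(k)\big(\alpha_\pm'(k)\beta_\pm(k)-\alpha_\pm(k)\beta_\pm'(k)\big).\tag{3.4}
$$

The value (3.4) is the limit of (3.3) for any continuous interpolation of $h_\pm$ near $k$, including the interpolation by gamma functions used in [BO1].

The Gauss function enters the proof only through the next lemma, which is proved in §5.

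**Lemma 3.3.** *The sequences $\psi_\pm\alpha_\pm$ and $\psi_\pm\beta_\pm$ are absolutely summable on $\mathbb Z_+$. For $u>-1$,*

$$
\sum_{j\ge0}\frac{\psi_\mp(j)\alpha_\mp(j)}{u+j+1}=\beta_\pm(u),\qquad
\sum_{j\ge0}\frac{\psi_\mp(j)\beta_\mp(j)}{u+j+1}=1-\alpha_\pm(u).\tag{3.5}
$$

*Moreover,*

$$
\sum_{j\ge0}\psi_\pm(j)\beta_\pm(j)=\frac{t\xi}{1-\xi}.\tag{3.6}
$$

*Proof of Theorem 3.2.* By (3.5), $\alpha_\pm$ and $\beta_\pm$ are bounded on $\mathbb Z_+$, so $P_\pm,Q_\pm\in\ell^2(\mathbb Z_+)$. Putting $u=k$ in (3.5) and multiplying by $h_\pm(k)$, we get

$$
AP_-=Q_+,\qquad A^{\mathsf T}P_+=Q_-,\qquad P_++AQ_-=h_+,\qquad P_-+A^{\mathsf T}Q_+=h_-.
$$

Let $e_+=\left[\begin{smallmatrix}h_+\\0\end{smallmatrix}\right]$ and $e_-=\left[\begin{smallmatrix}0\\h_-\end{smallmatrix}\right]$. Since $R=(1+L)^{-1}$ and $R^{\mathsf T}=(1-L)^{-1}$, these four equations say that

$$
Re_+=\begin{bmatrix}P_+\\Q_-\end{bmatrix},\quad
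Re_-=\begin{bmatrix}-Q_+\\P_-\end{bmatrix},\quad
R^{\mathsf T}e_+=\begin{bmatrix}P_+\\-Q_-\end{bmatrix},\quad
R^{\mathsf T}e_-=\begin{bmatrix}Q_+\\P_-\end{bmatrix}.\tag{3.7}
$$

In the blocks $++$, $+-$, $-+$, $--$, the difference $x-y$ equals $k-l$, $\;k+l+1$, $\;-(k+l+1)$, $\;l-k$, respectively. So the matrix $D$ of Proposition 2.2 is $e_+e_-^{\mathsf T}+e_-e_+^{\mathsf T}$, which is summable. By that proposition, $(x-y)K(x,y)$ is the $(x,y)$ entry of

$$
(Re_+)(R^{\mathsf T}e_-)^{\mathsf T}+(Re_-)(R^{\mathsf T}e_+)^{\mathsf T}
=\begin{bmatrix}
P_+Q_+^{\mathsf T}-Q_+P_+^{\mathsf T}&P_+P_-^{\mathsf T}+Q_+Q_-^{\mathsf T}\\
P_-P_+^{\mathsf T}+Q_-Q_+^{\mathsf T}&Q_-P_-^{\mathsf T}-P_-Q_-^{\mathsf T}
\end{bmatrix}.
$$

Dividing by $x-y$ gives (3.3) for $x\ne y$.

For the diagonal, use $K=L-KL$ and $L^{\mathsf T}=-L$. They give $K(x,x)=\sum_yK(x,y)L(x,y)$. Only points $y$ of the sign opposite to $x$ contribute, and for these $K(x,y)$ is already known. Thus

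$$
K_{\pm\pm}(k,k)=\psi_\pm(k)\left(\alpha_\pm(k)\sum_{j\ge0}\frac{\psi_\mp(j)\alpha_\mp(j)}{(k+j+1)^2}+\beta_\pm(k)\sum_{j\ge0}\frac{\psi_\mp(j)\beta_\mp(j)}{(k+j+1)^2}\right).
$$

By absolute summability, (3.5) may be differentiated term by term. Hence the two sums equal $-\beta_\pm'(k)$ and $\alpha_\pm'(k)$, and we get (3.4). ∎

## §4. Normalization. The correlation functions

**Proposition 4.1.** $\det(1+L)=(1-\xi)^{-t}$.

*Proof.* The powers of $1-\xi$ cancel in $h_+(k)h_-(l)$. So $A(k,l)$ is $\xi^{(k+l+1)/2}$ times a factor that does not depend on $\xi$ and grows at most polynomially in $k,l$. It follows that, in the trace norm, $L\to0$ as $\xi\to0$ and

$$
2\xi\,\frac{dL}{d\xi}=e_+e_-^{\mathsf T}-e_-e_+^{\mathsf T}.
$$

By (3.7) and (3.6),

$$
2\xi\,\frac d{d\xi}\log\det(1+L)=e_-^{\mathsf T}Re_+-e_+^{\mathsf T}Re_-
=\sum_{j\ge0}\psi_-(j)\beta_-(j)+\sum_{j\ge0}\psi_+(j)\beta_+(j)=\frac{2t\xi}{1-\xi}.
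$$

Divide by $2\xi$ and integrate from $0$. ∎

**Theorem 4.2.** *The weights (0.1) form a probability measure. For every finite $X\subset\mathbb Z'$,*

$$
\rho(X)=\det[K(x,y)]_{x,y\in X},
$$

*where $K$ is the hypergeometric kernel (3.3), (3.4).*

*Proof.* By Propositions 3.1, 2.1 and 4.1, in that order,

$$
\rho(X)=(1-\xi)^t\sum_{Y\supseteq X}\det L_Y=(1-\xi)^t\det(1+L)\,\det K_X=\det K_X .
$$

For $X=\varnothing$ this says that $\sum_\lambda M(\lambda)=1$. The entries of $K$ are given by Theorem 3.2. ∎

**Remark 4.3.** We never divide by $\psi_\pm(k)$, so it is enough to assume $t>0$ and $\psi_\pm(k)\ge0$. The proof therefore also covers the Meixner case $z'=N\in\{1,2,\dots\}$, $z>N-1$, considered in [BO1, §4].

## §5. Appendix: two expansions of a Gauss function

For $c>0$, the function $F(a,b;c;x)$ is the analytic continuation of $\sum_n\frac{(a)_n(b)_n}{(c)_n\,n!}x^n$ to $\mathbb C\setminus[1,\infty)$. We use the derivative formula and Euler's transformation [DLMF, 15.5.2 and 15.8.1]:

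$$
\frac{d^k}{dx^k}F(a,b;c;x)=\frac{(a)_k(b)_k}{(c)_k}\,F(a+k,b+k;c+k;x),\tag{5.1}
$$

$$
F(a,b;c;x)=(1-x)^{c-a-b}F(c-a,c-b;c;x).\tag{5.2}
$$

**Proposition 5.1.** *For any $a,b\in\mathbb C$, the function $f_{a,b}(s)=F(a,b;1;w(1-s))$ is holomorphic in the disc $|s|<1/\xi$. Its Taylor series is*

$$
f_{a,b}(s)=(1-\xi)^{a+b-1}\sum_{k\ge0}\frac{(a)_k(b)_k}{k!^2}\,\xi^k\,F(1-a,1-b;k+1;w)\,s^k.\tag{5.3}
$$

*For $u>-1$,*

$$
\int_0^1s^uf_{a,b}(s)\,ds=\frac{F(a,b;u+2;w)}{u+1},\qquad
\int_0^1s^uf_{a,b}'(s)\,ds=1-F(a,b;u+1;w).\tag{5.4}
$$

*Proof.* The point $w(1-s)$ lies in $[1,\infty)$ exactly when $s\in[1/\xi,\infty)$. This gives the first claim.

By (5.1), the coefficient of $s^k$ is

$$
(-w)^k\,\frac{(a)_k(b)_k}{k!^2}\,F(a+k,b+k;k+1;w).
$$

By (5.2), the last factor equals $(1-w)^{1-a-b-k}F(1-a,1-b;k+1;w)$. Since $1-w=1/(1-\xi)$ and $-w/(1-w)=\xi$, we obtain (5.3).

For (5.4), regard $w$ as a complex variable. Both sides of each formula are holomorphic in $w\in\mathbb C\setminus[1,\infty)$, because this domain is star-shaped about $0$. So we may assume $|w|<1$. Then

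$$
f_{a,b}(s)=\sum_{n\ge0}\frac{(a)_n(b)_n}{n!^2}\,w^n(1-s)^n,
$$

and this series and its derivative converge uniformly on $[0,1]$. Integrate term by term, using the beta integrals

$$
\int_0^1s^u(1-s)^n\,ds=\frac{n!}{(u+1)(u+2)_n},\qquad
\int_0^1s^u\,\frac{d}{ds}(1-s)^n\,ds=-\frac{n!}{(u+1)_n}\quad(n\ge1\text{ in the second}).
$$

The results are the series for the right-hand sides of (5.4). ∎

*Proof of Lemma 3.3.* Take $(a,b)=(1\pm z,1\pm z')$ in (5.3) and multiply by $\theta$. Then take $(a,b)=(\pm z,\pm z')$ and differentiate in $s$, noting that $(\pm z)_{j+1}(\pm z')_{j+1}=t\,(1\pm z)_j(1\pm z')_j$. Comparing with (1.1) and (3.2), we find

$$
\sum_{j\ge0}\psi_\pm(j)\alpha_\pm(j)\,s^j=\theta\,f_{1\pm z,\,1\pm z'}(s),\qquad
\sum_{j\ge0}\psi_\pm(j)\beta_\pm(j)\,s^j=f'_{\pm z,\,\pm z'}(s).\tag{5.5}
$$

These series converge for $|s|<1/\xi$, and $1/\xi>1$, so their coefficients are absolutely summable.

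Multiply (5.5) by $s^u$ and integrate over $[0,1]$. On the left, $s^j$ becomes $1/(u+j+1)$. On the right, (5.4) gives $\beta_\mp(u)$ and $1-\alpha_\mp(u)$. This is (3.5).

Finally, put $s=1$ in the second formula of (5.5). Since $f'_{a,b}(1)=-wab$, the sum equals $-wt=t\xi/(1-\xi)$, which is (3.6). ∎

**Remark 5.2.** The first formula in (5.4) is a case of Bateman's classical integral [DLMF, 15.6.8]. In the Plancherel limit, (5.3) and (5.4) become Lommel's expansion and Sonine's integral for Bessel functions. The Bessel analogues of (3.5) appear in [BOO, Lemma 2.4], where they are deduced from another identity of Lommel.
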